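\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Us}{\mathsf{U}}
\newcommand{\As}{\mathsf{A}}
\newcommand{\Ls}{\mathsf{L}}

\begin{document}
\title{Wireless Mobile Device-to-Device Caching Networks:\\
Coding Removes the Polynomial Throughput--Delay Tradeoff}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a device-to-device (D2D) network under the protocol model in which each of $n$ nodes caches $M$ files from a library of $m$ files. Delivery lasts for $D$ epochs. In each epoch the nodes take new independent positions, which cannot be predicted. The case $D=1$ is the static multihop network, whose per-node throughput scales as $\sqrt{M/m}$. Without coding across files, the throughput for a large library remains polynomially small until the delay $D$ is nearly $m/M$. We show that coding removes this tradeoff. For every $\epsilon>0$, throughput $\Omega(n^{-\epsilon})$ is achievable with a constant delay, and throughput $\Omega(1/\log^2 n)$ is achievable with a polylogarithmic delay. For $D\geq n^{\delta}$, with any fixed $\delta>0$, we achieve $\Omega(1/\log(2+m/(MD)))$. This is optimal within a constant factor, for heavy-tailed popularity distributions, among all codes that operate locally in small cells. For unrestricted schemes we prove the upper bound $O((M/m)^{1/(D+1)})$. All results hold for ordinary unicast traffic with $m/M$ replaced by $n$. There, earlier schemes need delay $n^{1-o(1)}$ to reach throughput $n^{-o(1)}$, so coding reduces the delay exponentially. The scheme repeatedly scatters data at random and then compresses it by coded multicasting. It requires files whose length is at least exponential in $n$.
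\end{abstract}

\section{Introduction}\label{sec:intro}

On-demand video accounts for much of the load on wireless networks, and much of that load consists of repeated requests for a limited set of files. A network of devices can serve such requests by itself if the devices store parts of the library in advance. Jeon, Hong, Ji, Caire and Molisch \cite{Jeon} found the scaling law of this architecture. With multihop relaying, the per-node throughput is of order $\sqrt{M/m}$, where $M/m$ is the fraction of the library held by one node. The law reflects the distance to the nearest copy of a file, and it is far from constant when the library is large.

Devices also move. It is observed in \cite{Jeon} that random caching retains its throughput under mobility. One may hope for more, since a moving node carries data at no cost in bandwidth. The difficulty is that nobody knows whom a node will meet. A packet handed to a relay reaches its destination only after a long wait, unless it is copied to many relays, and copying consumes the bandwidth that mobility was meant to save. This reasoning has led to polynomial tradeoffs between throughput and delay, with and without caches. In this paper we show that those tradeoffs are not fundamental.

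\subsection{Related Work}

\subsubsection{Conventional ad-hoc networks}

For $n$ static nodes with unicast traffic, Gupta and Kumar \cite{GK} obtained a per-node throughput of order $1/\sqrt n$, up to a logarithmic factor. Network coding does not change this order \cite{LGT}. Grossglauser and Tse \cite{GT} showed that mobility allows a constant throughput.

The cost in delay has been studied most closely for independent and identically distributed (i.i.d.) mobility. Neely and Modiano \cite{NM} proved, for a cell-partitioned network, that routing and replication give throughput $O(D/n)$ at delay $D$. Larger transmission ranges give $\sqrt{D/n}$ \cite{TG}, and multihop relaying between moves gives $(D/n)^{1/3}$ \cite{LS}, both up to logarithmic factors. Ying, Yang and Srikant \cite{YYS} showed that these last two laws are optimal in their respective models when each flow is coded separately. Random-walk mobility is treated in \cite{EMPS}, and erasure coding saves a logarithmic factor in delay there \cite{KYS}. In all these results, throughput $n^{-o(1)}$ requires delay $n^{1-o(1)}$.

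\subsubsection{Caching networks}

Scaling laws for static multihop caching networks appear in \cite{GPT,Jeon,LJM}, and in \cite{LLC} for a physical channel model. Uncoded caching with mobile nodes is studied in \cite{AGL}.

Maddah-Ali and Niesen \cite{MAN} showed that cached side information allows one transmission to serve many different requests. They also showed that this remains true when the caches are filled at random \cite{MANdec}. Ji, Caire and Molisch \cite{JCM} gave a D2D version, and found that its gain does not add to that of spatial reuse in the single-hop protocol model. Coded multicasting has therefore played no part in the known scaling laws for multihop D2D networks.

\subsection{Contributions}

We show that coded multicasting and mobility together give a throughput that is constant up to logarithmic factors, at polylogarithmic delay.

The scheme does not try to steer a packet toward its destination. It maintains a \emph{pool} of packets from which every node could decode its file, and it repeats two operations.
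\begin{enumerate}
\item Copies of the pool are scattered through whatever encounters happen to occur.
\item Once it is known where the copies landed, they are treated as cache contents. The coded multicast messages for these caches are computed, but they are not sent. They become the new pool.
\end{enumerate}
The new pool is half as large as the old one, so it can be copied twice as often at the same cost. After logarithmically many repetitions it is small enough to be collected from a few random encounters. Each node then decodes the successive pools in reverse order.

We also prove three converse results. The first applies to all schemes and extends the $\sqrt{M/m}$ bound to every delay. The second shows that the logarithmic loss is necessary for every code, linear or not, that operates locally in small cells. The third shows that the gain is impossible without coding across files.

Several ingredients are borrowed. The exclusive-or construction in Lemma~\ref{lem:xor} is that of \cite{JCM}, which builds on \cite{MAN}. Choosing the combinations after a random placement has been observed follows \cite{MANdec}. Generating messages that are useful to more and more receivers, from what was overheard earlier, recalls the schemes for broadcast channels with delayed feedback \cite{GeoT,MAT}. Random relaying and erasure coding for the last hop are used in \cite{GT,YYS}. Our converse arguments reveal the caches and files of a set of users, as in \cite{YMA}. What is new is the recursion that turns random scattering into delivery, the resulting scaling laws, and the entropy argument across scales that gives the logarithmic converse.

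\subsection{Paper Organization}

Section~\ref{sec:PF} defines the model and Section~\ref{sec:main} states the results. The scheme is constructed in Section~\ref{sec:ach}, and the upper bounds are proved in Section~\ref{sec:conv}. Section~\ref{sec:uni} treats unicast traffic. Section~\ref{sec:conc} lists the questions that remain open.

\section{Problem Formulation}\label{sec:PF}

We write $[n]=\{1,\dots,n\}$. An event holds with high probability (whp) if its probability tends to one as $n\to\infty$. For a set $S$ of nodes, $Z_S$ stands for $(Z_u)_{u\in S}$, and likewise for other variables. Matrix norms are spectral norms.

\subsection{Caching in Mobile Wireless D2D Networks}

The library consists of independent files $W_1,\dots,W_m$, each uniform on $\mathbb F_2^B$. In the placement phase, node $u\in[n]$ stores a string $Z_u^0$ of at most $MB$ bits, which may be any function of the library. Each node $k$ then draws a request $f_k$, independently, from a popularity distribution $p_r(1)\geq\dots\geq p_r(m)$. We write $V_k=W_{f_k}$.

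The delivery phase has $\tau$ slots, grouped into $D$ \emph{epochs} of equal length. We call $D$ the delay. At the start of each epoch the nodes take new independent uniform positions in the unit square, and they keep them for that epoch.

In each slot the scheme selects a range $r$ and a set of transmitters, and each transmitter sends one bit. Reception follows the protocol model, with a fixed constant $\Delta>0$. A silent node $v$ receives the bit of $u$ if $u$ is within distance $r$ of $v$ and no other transmitter is within distance $(1+\Delta)r$ of $v$.

The \emph{public information} in epoch $i$ consists of the requests and the positions in epochs $1,\dots,i$. Future positions are unknown. The range, the transmitters and the received bits that each node keeps are determined by the public information. A transmitted bit may be any function of the public information and of the bits in the sender's memory. Let $Y_u^i$ be the string that node $u$ receives and keeps in epoch $i$, and put $Z_u^i=(Z_u^{i-1},Y_u^i)$. Note that $Y_u^i$ has at most $\tau/D$ bits. At the end, node $k$ estimates $V_k$ from $Z_k^D$ and the public information.\footnote{As is usual for these scaling laws, control information and relay buffers are not charged. Our schemes use a number of control bits that does not depend on $B$, and a buffer of at most $\tau$ bits. Randomized schemes need not be considered, because their randomness can be fixed without increasing the error probability.}

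For $D=1$ this is the static network of \cite{Jeon}. For general $D$ it has the i.i.d.\ mobility of \cite{NM,LS,YYS}.

\subsection{Achievable Throughput and System Scaling Regime}

Put $s=m/M$. The parameters $m$, $M$ and $D$ may depend on $n$, subject to
\begin{equation}\label{eq:regime}
M\geq1,\qquad 16\leq s\leq n,\qquad 1\leq D\leq n.
\end{equation}
If $s>n$, the caches cannot hold the library. Condition \eqref{eq:regime} covers the regime $m=\Theta(n^{\alpha})$, $M=\Theta(n^{\beta})$ with $0<\alpha-\beta<1$, which is the main case in \cite{Jeon}.

\begin{definition}[Achievable throughput]
A sequence $T_n$ is achievable if there is a sequence $\epsilon_n\to0$ with the following property. For each $n$ there are schemes with arbitrarily large $B$ such that $B/\tau\geq T_n$ and the probability that some node fails to decode is at most $\epsilon_n$.
\end{definition}

The next definition describes schemes that, like the one in \cite{Jeon}, work separately in each cell of a grid.

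\begin{definition}[Local schemes]\label{def:local}
Divide the unit square into $C$ equal square cells and put $\nu=\lceil n/C\rceil$. A scheme is $\nu$-local for this grid if, for all $u$ and $i$, the string $Y_u^i$ is determined by
\begin{itemize}
\item the requests and the positions of all nodes before epoch $i$, and
\item the identities, current positions and memories $Z_v^{i-1}$ of the nodes in the current cell of $u$.
\end{itemize}
\end{definition}

A local scheme may use any placement, and any interactive or multihop protocol inside a cell. Nodes that meet in a cell may know the entire past of the network. They only ignore what is happening at that moment in other cells.

\section{Main Results}\label{sec:main}

The first two theorems hold for every request vector, and hence for every popularity distribution.

\begin{theorem}\label{thm:ach}
If $D\geq\ln^4n$, then
\begin{equation}
T_n=\Omega\left(\frac{\log D}{\log n\,\cdot\,\log\left(2+\frac{m}{MD}\right)}\right)
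\end{equation}
is achievable by a $1$-local scheme. The scheme uses the range $r=O(1/\sqrt n)$, and data travels at most one hop per epoch.
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sub:large}.
\end{IEEEproof}

\begin{theorem}\label{thm:const}
For every $\epsilon\in(0,1]$ there is a number $D_\epsilon=O(\epsilon^{-2})$ such that $T_n=\Omega(n^{-\epsilon})$ is achievable for every fixed $D\geq D_\epsilon$.
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sub:const}.
\end{IEEEproof}

The upper bounds require that the requests do not concentrate on a small part of the library.

\begin{definition}[Heavy-tailed popularity]
The popularity distribution is heavy-tailed if $\sum_{f\leq\lceil m/2\rceil}p_r(f)\leq1-\theta$ for a constant $\theta>0$.
\end{definition}

This is a weak form of the condition in \cite{Jeon}. It holds for the uniform distribution and for Zipf distributions with exponent below one.

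\begin{theorem}\label{thm:gen}
For heavy-tailed popularity, every achievable throughput satisfies
\begin{equation}
T_n=O\left((M/m)^{\frac1{D+1}}\right).
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sub:gen}.
\end{IEEEproof}

For $D=1$ this is the law of \cite{Jeon}. It also shows that, when $m/M$ is a power of $n$, Theorem~\ref{thm:const} needs $D_\epsilon=\Omega(1/\epsilon)$, and that throughput $1/\mathrm{polylog}(n)$ needs $D=\Omega(\log n/\log\log n)$.

\begin{theorem}\label{thm:local}
For heavy-tailed popularity, every throughput achievable by $\nu$-local schemes satisfies
\begin{equation}
T_n=O\left(\frac1{\log\left(2+\frac{m}{MD\nu^2}\right)}\right).
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sub:local}.
\end{IEEEproof}

\begin{cor}\label{cor:tight}
Let the popularity be heavy-tailed, and let $D\geq n^\delta$ for a fixed $\delta>0$. The optimal throughput of $O(1)$-local schemes is
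\begin{equation}
\Theta\left(\frac{1}{\log\left(2+\frac m{MD}\right)}\right).
\end{equation}
No scheme of any kind exceeds it by more than a factor $O(\log n)$.
\end{cor}
\begin{IEEEproof}
Combine Theorems~\ref{thm:ach} and~\ref{thm:local}. For the last claim, Theorem~\ref{thm:gen} gives $T_n=O(1)$.
\end{IEEEproof}

Thus each halving of the delay adds only a constant to the time $1/T_n$ spent per delivered bit. To see that coding is responsible, call a scheme \emph{file-separated} if every cached or transmitted bit is a function of a single file. The index of that file is fixed in advance for a cached bit, and is given by the public information for a transmitted bit. This class includes routing, replication and arbitrary coding within a file.

\begin{theorem}\label{thm:sep}
For uniform popularity and $m\geq n$, every throughput achievable by file-separated schemes satisfies
\begin{equation}
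T_n=O\left(\sqrt{DM/m}+(D/n)^{1/3}\right).
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sub:sep}.
\end{IEEEproof}

Under these assumptions the gain from coding is polynomial in $n$ whenever $m/(MD)$ is. The same holds in a network without caches.

\begin{cor}\label{cor:uni}
Suppose that there are no caches, and that each node $u$ has an independent uniform $B$-bit message for node $\varphi(u)$, where $\varphi$ is a known permutation without fixed points. Then the conclusions of Theorems~\ref{thm:ach}--\ref{thm:sep} and of Corollary~\ref{cor:tight} hold with $m/M$ replaced by $n$.
\end{cor}
\begin{IEEEproof}
See Section~\ref{sec:uni}.
\end{IEEEproof}

\textbf{Comparison with \cite{NM,LS,YYS}:} Table~\ref{tab} compares the two kinds of schemes for unicast traffic. The bound in its middle column agrees with \cite{LS,YYS}. Our results do not contradict those papers, which do not allow the mixing of different flows. Theorem~\ref{thm:ach} uses only contacts between two nodes in a cell of area about $1/n$, so it applies in the cell-partitioned network of \cite{NM} as well. In that network, replication gives throughput $O(D/n)$, while coding gives $\Theta(1/\log(2+n/D))$ for $D\geq n^\delta$.

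\begin{table}[ht]
\centering
\caption{Per-node throughput for unicast traffic under i.i.d.\ mobility.}\label{tab}
\begin{tabular}{l|l|l}
Delay $D$ & Flows coded separately & Flows coded jointly\\ \hline
constant, at least $D_\epsilon$ & $O(n^{-1/3})$ & $\Omega(n^{-\epsilon})$\\
$\lceil\ln^4n\rceil$ & $O(n^{-1/3}\log^{4/3}n)$ & $\Omega(\log\log n/\log^2n)$\\
$n^\delta$, $0<\delta<1$ & $O(n^{-(1-\delta)/3})$ & $\Omega(1/\log n)$
\end{tabular}
\end{table}

\section{Universally Achievable Throughput}\label{sec:ach}

In this section we prove Theorems~\ref{thm:ach} and~\ref{thm:const}. Throughout, $n$ is sufficiently large, and $B$ is a multiple of all the numbers by which we divide. These numbers do not depend on the requests or the positions.

\subsection{File Placement and Pool Contraction}

\begin{definition}[Pool]
A pool of load $\ell$ is a collection of bit strings of equal length, called packets, with the following properties.
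\begin{description}
\item[(a)] Each packet is stored by a designated node, its owner. No node owns more than $\ell B$ bits.
\item[(b)] Each node $k$ has a list of packets of total length at most $B$. From these packets and its present memory, node $k$ can compute $V_k$.
\end{description}
The owners, the lists and the decoding rules are determined by the requests and the past positions.
\end{definition}

A packet may appear on many lists. Our aim is to reduce the load without lengthening the lists. For an integer $t$, a \emph{$t$-label} is a pair $(H,v)$ with $H\subset[n]$, $|H|=t$ and $v\in H$.

\begin{lemma}[After \cite{JCM}]\label{lem:xor}
Consider packets of equal length, with a list of total length at most $B$ for each node. Suppose that each packet is cut into $F$ equal subpackets, each carrying at most one $t$-label. Suppose that every $t$-label is carried by exactly $F'$ subpackets of every packet, and that a subpacket labeled $(H,v)$ is stored by all nodes of $H$.

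Then, without any transmission, each node can form at most $B/t$ bits of coded subpackets with the following property. Every labeled subpacket of a packet on the list of node $k$ is either stored by $k$, or computable from the memory of $k$ and one coded subpacket.
\end{lemma}
\begin{IEEEproof}
Let $b$ be the packet length and $w=\lfloor B/b\rfloor$. For $k\notin H$, let $x(k,H,v,j)$, $j\in[wF']$, enumerate the subpackets labeled $(H,v)$ of the packets on the list of $k$, padded with zero strings if necessary. For every set $G\ni v$ of $t+1$ nodes and every $j\in[wF']$, node $v$ forms
\begin{equation}
X(G,v,j)=\bigoplus_{k\in G\setminus\{v\}}x(k,G\setminus\{k\},v,j).
\end{equation}
The term indexed by $k$ is stored by every node of $G\setminus\{k\}$. Hence $v$ can form the sum, and each $k\in G\setminus\{v\}$ can cancel all terms but its own. Every subpacket $x(k,H,v,j)$ occurs in $X(H\cup\{k\},v,j)$. Since $t\binom ntF'\leq F$, node $v$ forms $\binom{n-1}{t}wF'b/F\leq B/t$ bits.
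\end{IEEEproof}

\noindent\textbf{File placement}: Put $t_0=\lfloor n/s\rfloor$, so that $t_0\geq\max\{1,n/(2s)\}$. Cut each file into one subpacket for each $t_0$-label $(H,v)$, and cache that subpacket at the nodes of $H$. Each node caches the fraction $t_0/n\leq M/m$ of the library. When the requests are known, apply Lemma~\ref{lem:xor} with the files as packets. The coded subpackets form a pool of load $1/t_0$.

\medskip
The only service that we need from the network, until the last phase, is the following.

\begin{definition}[Scattering step]
A scattering step of volume $y$ is specified by a fixed set $\Sigma$ of itineraries, with $|\Sigma|\geq2n$. Each node $u$ prepares, for each $\sigma\in\Sigma$, a parcel of at most $yB/|\Sigma|$ bits. The step is \emph{good} if it carries each parcel $(u,\sigma)$ to a node $\pi(u,\sigma)$, where $\pi$ depends only on the positions during the step and satisfies
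\begin{equation}\label{eq:good}
|\{\sigma:\pi(u,\sigma)=v\}|\geq a_0:=\left\lceil\frac{|\Sigma|}{2n}\right\rceil\qquad\text{for all }u,v\in[n].
\end{equation}
\end{definition}

The map $\pi$ is not known when the parcels are prepared. It is known to all nodes once the step has ended.

\begin{lemma}[Contraction]\label{lem:contract}
Let $t\leq n/2$ be a positive integer. One good scattering step of volume $16t\ell$ turns a pool of load $\ell\leq1$ into a pool of load $2/t$.
\end{lemma}
\begin{IEEEproof}
Cut each packet into $F=|\Sigma|^{16t}$ subpackets, indexed by the sequences $(\sigma_1,\dots,\sigma_{16t})$ of itineraries. The owner $u$ puts a copy of the subpacket into each of the parcels $(u,\sigma_1),\dots,(u,\sigma_{16t})$. A given itinerary occurs in at most the fraction $16t/|\Sigma|$ of the sequences. Hence the volume is at most $16t\ell$.

After the step, for each pair $(u,v)$, declare exactly $a_0$ of the itineraries with $\pi(u,\sigma)=v$ to be \emph{valid for $u$}. This is possible by \eqref{eq:good}. For a subpacket owned by $u$, write down the endpoints $\pi(u,\sigma_j)$ of its valid itineraries in order, omitting repetitions. If there are at least $t$ endpoints, label the subpacket $(H,v)$, where $H$ is the set of the first $t$ and $v$ is the first. All nodes of $H$ have received the subpacket.

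To count the labels, choose the index of the subpacket uniformly at random. Its itineraries are then independent. Each is valid with probability $na_0/|\Sigma|\geq1/2$, and a valid itinerary has a uniform endpoint. The distribution of the label therefore does not depend on $u$, and it is invariant under permutations of the nodes. So every $t$-label is carried by the same number of subpackets of every packet.

As long as fewer than $t\leq n/2$ endpoints have been found, each itinerary adds a new one with probability at least $1/4$. By the Chernoff bound, the unlabeled fraction of each packet is at most
\begin{equation}
\PP\big(\mathrm{Bin}(16t,1/4)<t\big)\leq e^{-9t/8}\leq1/t.
\end{equation}

The new pool consists of the coded subpackets from Lemma~\ref{lem:xor}, owned by the nodes that form them, and the unlabeled subpackets, which stay with their owners. Its load is at most $1/t+\ell/t\leq2/t$. To recover a subpacket of its old list, a node needs at most one packet of the new pool, of the same length. Hence the new lists have total length at most $B$, and property (b) is preserved.
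\end{IEEEproof}

We use two standard tools to implement scattering. The first is time division. Divide the square into a grid of cells and let $r$ be the diagonal of a cell. Color the cells periodically with $J=(\lceil\sqrt2(1+\Delta)\rceil+2)^2$ colors and activate the colors in turn. Each cell then has the fraction $1/J$ of the slots, in which any one of its nodes can be heard by all the others.

The second is the matrix Bernstein inequality \cite[Theorem~1.6]{Tropp}. Let $X_j$ be independent zero-mean $d_1\times d_2$ matrices with $\|X_j\|\leq2$. Suppose that $\|\sum_j\EE X_jX_j^{\mathsf T}\|$ and $\|\sum_j\EE X_j^{\mathsf T}X_j\|$ are at most $\varsigma$. Then
\begin{equation}\label{eq:bern}
\PP\Big(\Big\|\sum_jX_j\Big\|\geq x\Big)\leq(d_1+d_2)\exp\left(-\frac{x^2/2}{\varsigma+2x/3}\right).
\end{equation}

Let $\Us$ be the $n\times n$ matrix with all entries $1/n$. For doubly stochastic matrices $\As_1,\dots,\As_h$,
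\begin{equation}\label{eq:prod}
\As_1\cdots\As_h-\Us=(\As_1-\Us)\cdots(\As_h-\Us).
\end{equation}
If the right side has norm at most $1/(2n)$, then every entry of $\As_1\cdots\As_h$ is at least $1/(2n)$.

\subsection{Polylogarithmic and Larger Delay}\label{sub:large}

\subsubsection{Transmission protocol}

Use $C=\lceil\sqrt n\rceil^2$ cells. Two nodes \emph{meet} in an epoch if they are the only nodes in their cell. They can then exchange $\tau/(2JD)$ bits in each direction. A given pair meets with probability $\lambda=C^{-1}(1-1/C)^{n-2}$. Since $n\leq C\leq4n$, we have $n\lambda\geq1/(4e)>1/11$.

\begin{lemma}\label{lem:pair}
Let $K$ and $h$ be integers with $K\geq\ln^2n$ and $K^{h/5}\geq2n$. If each epoch has at least $22JyB/K$ slots, there is a scattering step of volume $y$ that lasts $hK$ epochs and is good with probability $1-h\,n^{-\omega(1)}$.
\end{lemma}
\begin{IEEEproof}
Divide the epochs into $h$ rounds of $K$ epochs. Put
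\[
\bar d=n\lambda K,\qquad x=K^{7/9},\qquad d=\lceil\bar d+x\rceil,\qquad \Sigma=[d]^h.
\]
Note that $d\geq K/11\geq K^{1/5}$, so $|\Sigma|\geq2n$. Suppose that a parcel with itinerary $\sigma$ is at node $u$ at the start of round $j$. It is handed to the partner of $u$ at the $\sigma(j)$-th meeting of $u$ in that round, and it moves no further in that round. If there is no such meeting, it stays at $u$.

Let $\Ls$ be the Laplacian of the multigraph of meetings in one round. It is the sum of $K$ independent Laplacians of matchings, each with eigenvalues in $[0,2]$, and $\EE\Ls=\bar d(I-\Us)$. By \eqref{eq:bern} with $\varsigma=4K$,
\begin{equation}\label{eq:lap}
\|\Ls-\bar d(I-\Us)\|\leq x
\end{equation}
except with probability $2n\exp(-K^{5/9}/10)=n^{-\omega(1)}$.

Assume \eqref{eq:lap} in every round. Node $u$ then has $\Ls_{uu}\leq d$ meetings in the round. Hence $\As=I-\Ls/d$ is doubly stochastic, and $\As_{uv}$ is the fraction of the values of $\sigma(j)$ that move a parcel from $u$ to $v$. Moreover,
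\begin{equation}
\|\As-\Us\|\leq\frac{d-\bar d}{d}+\frac xd\leq\frac{2x+1}{d}\leq33K^{-2/9}\leq K^{-1/5}.
\end{equation}
Let $\As_j$ be the matrix of round $j$. The fraction of itineraries leading from $u$ to $v$ is $(\As_1\cdots\As_h)_{uv}$, so \eqref{eq:good} follows from \eqref{eq:prod}.

It remains to check the link loads. The columns of $\As_1\cdots\As_{j-1}$ sum to one. Hence, at the start of round $j$, each node holds exactly $d^{h-1}$ parcels with any given value of $\sigma(j)$. A meeting therefore carries at most $yB/d\leq11yB/K$ bits in each direction, which fits.
\end{IEEEproof}

Once the pool is small, each node collects its list directly. Put $R=\lceil D/200\rceil$.

\begin{lemma}[Collection]\label{lem:collect}
Suppose that $D\geq\ln^4n$ and that each epoch has at least $2JB/R$ slots. Given a pool of load at most $R/n$, one good scattering step of volume $2$, followed by $\lfloor D/2\rfloor$ epochs, allows all nodes to decode whp.
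\end{lemma}
\begin{IEEEproof}
We have $Ra_0\leq na_0\leq|\Sigma|$. Each owner cuts each of its packets into $Ra_0$ symbols and encodes them into $|\Sigma|$ symbols with a Reed--Solomon code. Any $Ra_0$ of these determine the packet. The symbol indexed by $\sigma$ goes into the parcel with itinerary $\sigma$. A parcel has at most $(R/n)B/(Ra_0)\leq2B/|\Sigma|$ bits. After the step, every node holds at least $a_0$ symbols of every packet, and different nodes hold different symbols.

In the remaining epochs, node $k$ takes from each of its first $R$ distinct partners $a_0$ symbols of each packet on its list. This is at most $B/R$ bits per meeting, which fits. After $R$ such meetings, node $k$ knows its whole list, and hence $V_k$.

While node $k$ has had fewer than $R$ distinct partners, it meets a new one in each epoch with probability at least $(n-R)\lambda\geq1/22$. The mean of $\mathrm{Bin}(\lfloor D/2\rfloor,1/22)$ is at least $D/45$, whereas $R\leq D/100$. So node $k$ fails with probability $e^{-\Omega(D)}$, and the union bound over $k$ completes the proof.
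\end{IEEEproof}

\subsubsection{Achievable throughput}

We now prove Theorem~\ref{thm:ach}. Let $N$ be the least nonnegative integer with $2^Nt_0\geq n/R$. Since $t_0\geq n/(2s)$, we have $N+1=O(\log(2+s/D))$. Put
\begin{equation}
h=\left\lceil\frac{10\ln(2n)}{\ln D}\right\rceil,\qquad K=\left\lfloor\frac{D}{2h(N+1)}\right\rfloor.
\end{equation}
Because $h(N+1)=O(\ln^2n/\ln\ln n)$ and $D\geq\ln^4n$,
\[
K\geq D/\ln^2n\geq\max\{\ln^2n,\sqrt D\}.
\]
Hence $K^{h/5}\geq D^{h/10}\geq2n$, and Lemma~\ref{lem:pair} applies.

The placement gives a pool of load $1/t_0$. For $j=0,\dots,N-1$, the current pool has load $1/q$ with $q=2^jt_0<n/R$. Apply Lemma~\ref{lem:contract} with $t=4q\leq n/2$. This takes a scattering step of volume $64$ and gives a pool of load $1/(2q)$. After $N$ steps the load is at most $R/n$, and Lemma~\ref{lem:collect} completes the delivery.

The $N+1$ scattering steps occupy at most $D/2$ epochs, and whp all of them are good. It suffices that an epoch have $\max\{1408JB/K,\,2JB/R\}$ slots. Therefore
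\begin{equation}
\frac\tau B=O\left(\frac DK+\frac DR\right)=O\big(h(N+1)\big)=O\left(\frac{\log n}{\log D}\,\log\Big(2+\frac sD\Big)\right).
\end{equation}
What is sent in a meeting depends only on the requests, the past positions, the two identities and the two memories. So the scheme is $1$-local, and Theorem~\ref{thm:ach} follows.

\subsection{Constant Delay}\label{sub:const}

In this subsection we prove Theorem~\ref{thm:const}. Put $\eta=\epsilon/2$, $g=\lceil n^\eta\rceil$ and $h=\lceil4/\eta\rceil$. Use $C=\lceil\sqrt{n/g}\rceil^2$ cells. The mean number of nodes in a cell is $\mu=n/C\in[g/4,g]$.

\begin{lemma}\label{lem:cell}
If each epoch has at least $2JgyB$ slots, there is a scattering step of volume $y$ that lasts $2h$ epochs and is good whp.
\end{lemma}
\begin{IEEEproof}
Let $\Sigma=[n!]^{2h}$. In epoch $j$, number the nodes of each cell from zero. A parcel with itinerary $\sigma$ moves to the node of its cell whose number is $\sigma(j)$ modulo the size of the cell. The transition matrix $\Pi_j$ is the orthogonal projection that averages over cells. It is doubly stochastic, so every node holds $|\Sigma|$ parcels at the start of every epoch. Whp all cells contain between $\mu/2$ and $2\mu$ nodes in all $2h$ epochs. Each cell then carries at most $2gyB$ bits per epoch, which fits.

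Let $E_j$ be the $n\times C$ incidence matrix of nodes and cells, and let $G_j=E_j^{\mathsf T}E_j$ be the diagonal matrix of cell sizes. With $\Gamma=E_1^{\mathsf T}E_2$,
\[
\Pi_1\Pi_2=(E_1G_1^{-1/2})\,G_1^{-1/2}\Gamma G_2^{-1/2}\,(E_2G_2^{-1/2})^{\mathsf T},
\]
and $E_jG_j^{-1/2}$ has orthonormal columns. The matrix $\Gamma$ is a sum of $n$ independent matrices, each with a single one in a uniformly random position. By \eqref{eq:bern} with $\varsigma=\mu$, whp $\|\Gamma-\EE\Gamma\|\leq\mu^{2/3}/2$.

Since $\EE\Gamma$ has rank one, the second singular value of $\Pi_1\Pi_2$ is at most $(2/\mu)\mu^{2/3}/2=\mu^{-1/3}$. That singular value equals $\|\Pi_1\Pi_2-\Us\|$, because $\Pi_1\Pi_2$ is doubly stochastic. The same bound holds whp for each of the $h$ consecutive pairs of epochs. Finally $\mu^{-h/3}=O(n^{-4/3})\leq1/(2n)$, so \eqref{eq:good} follows from \eqref{eq:prod}.
\end{IEEEproof}

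Start from the pool of load $1/t_0$. While the load is $1/q$ with $q\leq n/(4g)$, apply Lemma~\ref{lem:contract} with $t=2gq\leq n/2$. The volume is $32g$ and the new load is $1/(gq)$. After at most $1/\eta$ steps, the whole pool has fewer than $4gB$ bits. In one more epoch the owners broadcast it to all nodes, one at a time, with $r=\sqrt2$.

This uses at most $2h/\eta+1=O(\epsilon^{-2})$ epochs of $O(g^2B)$ slots each. Further epochs are left idle. For fixed $D$ we get $B/\tau=\Omega(g^{-2})=\Omega(n^{-\epsilon})$, which proves Theorem~\ref{thm:const}.

\section{Converse}\label{sec:conv}

Fix a scheme with error probability at most $\epsilon_n$, where $n$ and $B$ are large, and put $L=\tau/B$. Give the nodes independent marks, uniform on $[0,1]$ and independent of everything else. Let $S_\rho$ be the set of nodes with mark at most $\rho$.

All entropies below are taken over the files only, for fixed requests, positions and marks. The symbol $\EE$ averages over these fixed quantities. Causality enters through one fact: as a function of the library, $Z_u^i$ does not depend on the positions after epoch $i$.

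We follow the quantity
\begin{equation}\label{eq:g}
g_i(\rho)=\frac1{nB}\sum_{k=1}^n\EE\,H\big(V_k\mid Z_k^i,Z_S^i,V_S\big),\qquad S=S_\rho\setminus\{k\}.
\end{equation}
It measures what a node still lacks after epoch $i$, when it is given the memories and the requested files of about $\rho n$ random nodes. It is nonincreasing in $\rho$.

\begin{lemma}\label{lem:ends}
For heavy-tailed popularity, $g_D(\rho)\leq\theta/4$ for all $\rho$, and $g_0(\rho)\geq\theta/2$ for $\rho\leq s/(16n)$. Moreover, $L\geq\theta/4$.
\end{lemma}
\begin{IEEEproof}
Fano's inequality gives $g_D(\rho)\leq\epsilon_n+1/B\leq\theta/4$.

If $\rho\leq s/(16n)$, then $|S|\leq s/8$ with probability at least $1/2$. In that case $U=(Z_k^0,Z_S^0,V_S)$ has at most $2M(s/8+1)B\leq mB/2$ bits, and it does not depend on $f_k$. The files are independent, so the numbers $I(W_f;U)$ sum to at most $mB/2$. Each is at most $B$. Hence
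\[
\sum_fp_r(f)I(W_f;U)\leq B\sum_{f\leq\lceil m/2\rceil}p_r(f)\leq(1-\theta)B,
\]
which gives $g_0(\rho)\geq\theta/2$.

Finally, a node receives at most $\tau$ bits, so $L\geq g_0(0)-g_D(0)\geq\theta/4$.
\end{IEEEproof}

The \emph{inflow} of a square in an epoch is the string of all bits that are sent from outside the square and received inside it. The next lemma is the usual cut bound for the protocol model; compare \cite{GK,LGT}.

\begin{lemma}\label{lem:inflow}
The expected length of the inflow of a fixed square of area $a/n$, with $a\geq1$, is at most $c_0\sqrt a\,\tau/D$, where $c_0=4+8(1+4/\Delta)^2$.
\end{lemma}
\begin{IEEEproof}
In a given slot, choose one receiver in the square for each outside transmitter that has one. These receivers lie within $r$ of the boundary. By the protocol model they are at least $\Delta r$ apart.

If $r\leq1/\sqrt n$, their number is at most the number of nodes of the square within $1/\sqrt n$ of its boundary. That number is the same in all slots of the epoch and has mean at most $4\sqrt a$.

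If $r>1/\sqrt n$, cut the boundary into at most $8\sqrt a$ segments of length at most $r$. The points within $r$ of one segment lie in a disk of radius $2r$, and such a disk contains at most $(1+4/\Delta)^2$ of the receivers.
\end{IEEEproof}

\subsection{Arbitrary Schemes}\label{sub:gen}

In this subsection we prove Theorem~\ref{thm:gen}.

\begin{lemma}\label{lem:step}
Let $0\leq j\leq n/2$, $a\geq1$ and $j+a\leq n$, and let $n/a$ be a perfect square. For every epoch $i$,
\begin{equation}
g_{i-1}\Big(\frac{j+a}n\Big)\leq g_i\Big(\frac jn\Big)+\frac{2L}D\Big(\frac ja+\frac{c_0}{\sqrt a}\Big).
\end{equation}
\end{lemma}
\begin{IEEEproof}
Put $\rho=j/n$ and $S=S_\rho$. Tile the unit square by $n/a$ squares. For one of them, let $A$ be its set of nodes in epoch $i$ and let $\mathcal I$ be its inflow. Consider
\[
\Phi=H\big(V_{A\setminus S}\mid Z^{i-1}_{A\cup S},V_S\big).
\]
By the chain rule,
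\[
\Phi\geq\sum_{k\in A\setminus S}H\big(V_k\mid Z^{i-1}_{A\cup S},V_{(A\cup S)\setminus\{k\}}\big).
\]
The set $A$ contains each node independently with probability $a/n$, and it is independent of $S$ and of the past. Hence $\EE\Phi\geq a(1-\rho)B\,g_{i-1}((j+a)/n)$.

On the other hand, $Z_A^{i-1}$ and $\mathcal I$ determine $Z_A^i$. Therefore
\[
\Phi\leq H(Y_S^i)+H(\mathcal I)+\sum_{k\in A\setminus S}H\big(V_k\mid Z_k^i,Z_S^i,V_S\big).
\]
Sum over all squares, take expectations and use Lemma~\ref{lem:inflow}. This gives
\[
n(1-\rho)B\,g_{i-1}\Big(\frac{j+a}n\Big)\leq\frac na\big(j+c_0\sqrt a\big)\frac\tau D+n(1-\rho)B\,g_i(\rho),
\]
and $1-\rho\geq1/2$.
\end{IEEEproof}

Put $\Lambda=16(1+c_0)L/\theta$, which is at least one by Lemma~\ref{lem:ends}. Suppose that $(5\Lambda)^{D+1}\leq s/16$.

Set $j_D=0$. For $i=D,\dots,1$, choose $a_i$ between $\max\{\Lambda j_i,\Lambda^2\}$ and four times that number, such that $n/a_i$ is a perfect square, and set $j_{i-1}=j_i+a_i$. Then $j_{D-1}\leq4\Lambda^2$, and $j_{i-1}\leq5\Lambda j_i$ for $i<D$. So all these numbers are at most $(5\Lambda)^{D+1}\leq s/16\leq n/16$, and the choices are possible. Applying Lemma~\ref{lem:step} to all epochs,
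\[
g_0(j_0/n)\leq g_D(0)+\frac{2(1+c_0)L}\Lambda\leq\frac\theta4+\frac\theta8 .
\]
This contradicts Lemma~\ref{lem:ends}. Hence $5\Lambda>(s/16)^{1/(D+1)}\geq s^{1/(D+1)}/4$, which proves Theorem~\ref{thm:gen}.

\subsection{Local Schemes}\label{sub:local}

In this subsection we prove Theorem~\ref{thm:local}. The idea is to integrate $g_i(\rho)$ against $d\rho/\rho$. The integral must decrease by about $\log(s/D)$ over the delivery phase, and we show that each epoch decreases it by only $O((L+1)/D)$. Put
\begin{equation}
\rho_0=\frac{D\nu}n,\qquad\rho_1=\frac s{16n\nu}.
\end{equation}
If $\rho_1\leq\rho_0$, the theorem follows from $L\geq\theta/4$. So assume that $\rho_1>\rho_0$. Then $\nu^2<n/16$, and hence $C\geq n/\nu\geq4$.

Fix an epoch $i$, and abbreviate $Z_u=Z_u^{i-1}$ and $Y_u=Y_u^i$. With $S=S_\rho\setminus\{k\}$, the chain rule gives
\begin{equation}\label{eq:split}
g_{i-1}(\rho)-g_i(\rho)=\frac1{nB}\sum_k\big(\alpha_k(\rho)+\beta_k(\rho)\big),
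\end{equation}
where
\begin{align*}
\alpha_k(\rho)&=\EE\,I(V_k;Y_S\mid Z_k,Z_S,V_S),\\
\beta_k(\rho)&=\EE\,I(V_k;Y_k\mid Z_k,Z_S,Y_S,V_S).
\end{align*}
The first term is the value of what the other nodes receive. The second is the value of what node $k$ itself receives.

\begin{lemma}\label{lem:others}
For every scheme,
\[
\int_{\rho_0}^{\rho_1}\frac1n\sum_k\alpha_k(\rho)\,\frac{d\rho}\rho\leq\frac\tau D.
\]
\end{lemma}
\begin{IEEEproof}
Let $\xi(A)=H(Y_A\mid Z_A,V_A)$ and $\Xi(\rho)=\EE\,\xi(S_\rho)$. The function $\Xi$ is a polynomial. Its derivative is given by the Margulis--Russo formula, $\Xi'(\rho)=\sum_k\EE[\xi(S\cup\{k\})-\xi(S)]$, where again $S=S_\rho\setminus\{k\}$. We have
\[
\xi(S\cup\{k\})-\xi(S)=H(Y_k\mid Y_S,Z_k,V_k,Z_S,V_S)-I(Y_S;Z_k,V_k\mid Z_S,V_S).
\]
The expectation of the mutual information is at least $\alpha_k(\rho)$. For the entropy term, the event $k\in S_\rho$ has probability $\rho$ and is independent of $S$. Hence
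\[
\rho\sum_k\EE\,H(Y_k\mid Y_S,Z_k,V_k,Z_S,V_S)
=\EE\sum_{k\in S_\rho}H\big(Y_k\mid Y_{S_\rho\setminus\{k\}},Z_{S_\rho},V_{S_\rho}\big)\leq\Xi(\rho).
\]
It follows that
\[
\sum_k\alpha_k(\rho)\leq\frac{\Xi(\rho)}\rho-\Xi'(\rho)=-\rho\,\frac d{d\rho}\frac{\Xi(\rho)}\rho.
\]
The integral in the lemma is therefore at most $\Xi(\rho_0)/(n\rho_0)\leq\tau/D$.
\end{IEEEproof}

\begin{lemma}\label{lem:own}
For a $\nu$-local scheme and every node $k$,
\[
\int_{\rho_0}^{\rho_1}\beta_k(\rho)\,\frac{d\rho}\rho\leq\frac{\tau+2B}D.
\]
\end{lemma}
\begin{IEEEproof}
Let $\mathcal N$ be the set of the other nodes in the cell of $k$. Let $\hat S_\rho=S_\rho\setminus(\mathcal N\cup\{k\})$, and define
\[
\psi(\rho)=\EE\,H\big(V_k\mid Z_k,Z_{\hat S_\rho},Y_{\hat S_\rho},V_{\hat S_\rho}\big).
\]
This function is nonincreasing, with values in $[0,B]$. Put $\zeta=2/C$. We claim that, for $\rho\leq\rho_1$,
\begin{equation}\label{eq:claim}
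\beta_k(\rho)\leq\psi(\rho)-\psi(\rho+\zeta)+\frac{5n\rho}C\cdot\frac\tau D.
\end{equation}

Call a cell \emph{exposed} if it contains a node of $\hat S_\rho$. Let $C'$ be the number of unexposed cells other than that of $k$. Let $\mathcal E$ consist of the requests, the past positions, the position of $k$, and the identities, positions and marks of all nodes in exposed cells. By locality, $\mathcal E$ determines $Y_{\hat S_\rho}$ as a function of the library. So it also determines the nondecreasing set function
\[
\phi(A)=I\big(V_k;Z_A\mid Z_k,Z_{\hat S_\rho},Y_{\hat S_\rho},V_{\hat S_\rho}\big).
\]

Given $\mathcal E$, the nodes other than $k$ outside the exposed cells are independent. Each is conditioned only to lie in the cell of $k$, or to lie in one of the other $C'$ unexposed cells with a mark above $\rho$. Thus it belongs to $\mathcal N$ with probability $1/(1+C'(1-\rho))$, and it belongs to $\hat S_{\rho+\zeta}$ with probability $C'\zeta/(1+C'(1-\rho))$. When $C'\geq C/2$, the second probability is at least the first. By monotonicity of $\phi$,
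\begin{equation}\label{eq:dom}
\EE\big[\phi(\mathcal N)\,\mathbf 1\{C'\geq C/2\}\big]\leq\EE\,\phi(\hat S_{\rho+\zeta})\leq\psi(\rho)-\psi(\rho+\zeta).
\end{equation}

Suppose that $S_\rho\cap\mathcal N$ is empty, so that $S=\hat S_\rho$. By locality, $Y_k$ is a function of $(Z_k,Z_{\mathcal N})$. The mutual information in the definition of $\beta_k$ is then at most $\phi(\mathcal N)$. In all cases it is at most $\tau/D$.

The set $S_\rho\cap\mathcal N$ is nonempty with probability at most $n\rho/C$. The event $C'<C/2$ implies $|\hat S_\rho|>C/2-1\geq C/4$, so its probability is at most $4n\rho/C$. Together with \eqref{eq:dom}, these bounds prove \eqref{eq:claim}.

Since $\psi$ is nonincreasing with values in $[0,B]$, the integral of $\psi(\rho)-\psi(\rho+\zeta)$ over $[\rho_0,\rho_1]$ is at most $\zeta B$. Hence
\[
\int_{\rho_0}^{\rho_1}\beta_k(\rho)\,\frac{d\rho}\rho\leq\frac{\zeta B}{\rho_0}+\frac{5n\rho_1}C\cdot\frac\tau D\leq\frac{2B}D+\frac\tau D,
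\]
where we used $C\geq n/\nu$ and $s\leq n$.
\end{IEEEproof}

By Lemma~\ref{lem:ends}, $g_0(\rho)-g_D(\rho)\geq\theta/4$ on $[\rho_0,\rho_1]$. Integrate \eqref{eq:split} against $d\rho/\rho$, apply Lemmas~\ref{lem:others} and~\ref{lem:own}, and sum over the $D$ epochs. We obtain
\begin{equation}
\frac\theta4\,\ln\frac s{16D\nu^2}\leq2L+2.
\end{equation}
Since also $L\geq\theta/4$, this gives $\log(2+s/(D\nu^2))=O(L)$ and proves Theorem~\ref{thm:local}.

\subsection{File-Separated Schemes}\label{sub:sep}

In this subsection we prove Theorem~\ref{thm:sep}. Let $\mathcal K$ be the set of nodes whose file is requested by no other node. Since $m\geq n$, we have $\EE|\mathcal K|\geq n/e$. By Fano's inequality and the chain rule,
\begin{equation}\label{eq:sep}
\Big(\frac1e-o(1)\Big)nB\leq\EE\sum_{k\in\mathcal K}\Big(I(V_k;Z_k^0)+\sum_{i=1}^DI(V_k;Y_k^i\mid Z_k^{i-1})\Big).
\end{equation}
A cache contains on average $B/s$ bits that refer to a uniformly random file. So the first terms contribute at most $nB/s\leq nB/16$.

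Tile the unit square by $n/a$ squares, where $a\geq1$. The string $Y_k^i$ is determined by $Z_k^{i-1}$, the memories of the other nodes in the square of $k$ at the start of epoch $i$, and the inflow of that square. Bits that refer to other files are independent of $V_k$ and of all bits that refer to it. Hence $I(V_k;Y_k^i\mid Z_k^{i-1})$ is at most the number of bits that refer to $f_k$ in those other memories and in the inflow.

Two given nodes share a square with probability $a/n$, independently of the past. Each bit refers to the file of at most one node of $\mathcal K$. Summed over $k\in\mathcal K$, the expected contributions in one epoch are therefore at most
\begin{itemize}
\item $naB/s$ from cached bits;
\item $a\tau$ from bits received earlier, of which there are at most $n\tau$ in the network;
\item $c_0n\tau/(D\sqrt a)$ from inflows, by Lemma~\ref{lem:inflow}.
\end{itemize}
Dividing \eqref{eq:sep} by $nB$ gives
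\begin{equation}
\frac14\leq Da\Big(\frac1s+\frac Ln\Big)+\frac{c_0L}{\sqrt a}.
\end{equation}

Put $\Lambda=8c_0L$. Lemma~\ref{lem:ends} holds here with $\theta=2/5$, so $\Lambda\geq1$. If $\Lambda^2>n$, then $1/L=O(n^{-1/2})$ and we are done. Otherwise, choose $a\in[\Lambda^2,4\Lambda^2]$ such that $n/a$ is a perfect square. Then $1/8\leq4D\Lambda^2(1/s+L/n)$. So $L^2=\Omega(s/D)$ or $L^3=\Omega(n/D)$, which proves Theorem~\ref{thm:sep}.

\section{Unicast Traffic}\label{sec:uni}

In this section we prove Corollary~\ref{cor:uni}. Let $Z_u^0$ be the message of node $u$, let $V_k$ be the message addressed to node $k$, and put $s=n$.

The messages form a pool of load $1$, in which each list consists of one packet. Section~\ref{sec:ach} uses the placement only to obtain a pool of load $1/t_0$. Hence it applies with $t_0=1$.

In \eqref{eq:g}, the message $V_k$ is initially independent of the conditioning unless its source lies in $S$. Thus $g_0(\rho)=1-\rho$, and Lemma~\ref{lem:ends} holds with $\theta=1$. The proofs of Theorems~\ref{thm:gen} and~\ref{thm:local} use the initial memories only through that lemma.

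In Section~\ref{sub:sep}, take $\mathcal K=[n]$. Node $k$ starts with no information on $V_k$, and it shares a square with its source with probability $a/n$. The initial memories therefore contribute at most $aB=naB/s$ per epoch, as before. The rest of the proof is unchanged.

\section{Concluding Remarks}\label{sec:conc}

Under i.i.d.\ mobility, a D2D caching network can serve arbitrary requests at a throughput within polylogarithmic factors of a constant, with polylogarithmic delay. The same is true of an ad-hoc network with unicast traffic. The polynomial tradeoffs known for these networks come from keeping different files or flows separate. For polynomial delay, the optimal throughput of schemes that are local in small cells is $\Theta(1/\log(2+m/(MD)))$.

Three questions remain open.
\begin{enumerate}
\item The logarithmic converse is proved only for local schemes. For unrestricted schemes, our bounds differ by a factor $O(\log n)$ at polynomial delay and $O(\log^2n)$ at polylogarithmic delay. The smallest constant delay that gives throughput $n^{-\epsilon}$ in general lies between $\Omega(1/\epsilon)$ and $O(1/\epsilon^2)$.
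\item Like other coded multicasting schemes based on random placement \cite{SJTLD}, ours cuts files into exponentially many pieces. The results describe the limit $B\to\infty$, and we do not know how much of the gain survives for files of polynomial length.
\item The contraction lemma uses mobility only through the scattering property \eqref{eq:good}. It would be interesting to find the corresponding tradeoff for slowly mixing motion, such as random walks.
\end{enumerate}

\end{document}
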